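# Spectral edge and phase transition of neural networks with diverging Hebbian length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wide learning window lets synapses link memories that lie far apart in a sequence. We study the associative memory model with Hebbian length $d$ and allow $d$ to grow with the number $N$ of neurons. For $1\ll d\ll N$, the spectral density tends to a closed-form law with inverse-square tails. For $1\ll d\ll N^{3/4}$, we obtain the maximal eigenvalue and the transition temperature, including their corrections of order $d^{1/3}$. We also compute the Ising free energy on both sides of the transition, which is of third order. The exponent $3/4$ is sharp: from that scale on, the maximal eigenvalue and the critical partition function have random limits, governed by one random operator. For fixed $d$ and nonnegative Hebbian strengths, we prove that the linear instability marks the true transition. The proofs apply to binary patterns and binary neurons.

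## I. Introduction

Neural circuits link stimuli that follow one another in time, and the plasticity that builds these links can act over a wide window [1,2]. Jiang et al. [3] modeled such a window by coupling each pattern of a cyclic sequence to its $d$ predecessors and successors. Zhou et al. [4] computed the spectral density and the maximal eigenvalue of the coupling matrix, and deduced a spin-glass temperature $T_g$ from the linear stability of the paramagnetic state. Their calculation keeps $d$ fixed as $N\to\infty$. It also replaces the binary patterns by Gaussian ones, and presumes that no other transition precedes the linear instability.

Several related results are rigorous. The spectral equation of Ref. [4] is the Marchenko–Pastur equation [5]. Tracy–Widom fluctuations hold at regular edges, for indefinite kernels with Gaussian data [6] and for positive semidefinite kernels with general data [7]. Unbounded positive kernels with an isolated top eigenvalue give Gaussian fluctuations [8]. The Hopfield model ($d=0$) is paramagnetic above $T=1+\sqrt\alpha$ [9], and its free energy has recently been determined [10,11]. There is also a variational formula for orthogonally invariant couplings with a compact spectrum and no outliers [12], which covers Gaussian patterns at fixed $d$.

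These results do not describe the edge or the transition when $d$ diverges. The kernel is then indefinite and unbounded, its top eigenvalues can accumulate, and the singular part of the free energy is subextensive. In this paper we solve that regime (Theorems 1, 2 and 3(a,b)). We also prove the fixed-$d$ prediction for $T_g$ when the Hebbian strengths are nonnegative (Theorem 3(c)), and show that it can fail otherwise.

The comparison of Ising and spherical spins near criticality follows an idea of Du and Huang [13]. Second moments were computed through spherical integrals in Ref. [14], and their combination with concentration of measure is due to Talagrand [15]. Our random critical limit is an infinite-dimensional relative of the quartic law of Gentz and Löwe for finitely many patterns [16].

## II. Model

The network has $N$ neurons $s_i=\pm1$. It stores $P$ patterns, the rows of a $P\times N$ matrix $\xi$ of independent uniform signs, and $P/N\to\alpha\in(0,\infty)$. The couplings are

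$$J=\frac1N\xi^{\mathsf T}X\xi,\qquad X_{\mu\nu}=c\,\delta_{\mu\nu}+\gamma\sum_{r=1}^d(\delta_{\mu,\nu+r}+\delta_{\mu,\nu-r}),\tag{1}$$

with indices modulo $P$, fixed $c\in\mathbb R$ and $\gamma\ne0$, and $1\le d<P/2$. The eigenvalues of $X$ are $\Lambda(k/P)$, where

$$\Lambda(x)=c+2\gamma\sum_{r=1}^d\cos2\pi rx=c-\gamma+\gamma\,\frac{\sin(2d+1)\pi x}{\sin\pi x}.\tag{2}$$

We call the Hebbian length *long* if $d\to\infty$ and $d/N^{3/4}\to0$, and *very long* if $d/N^{3/4}\to\theta\in(0,\infty]$.

Let $a=\max_x\Lambda(x)$, which is positive in all cases considered. Put $B=X/a$, with eigenvalues $\ell_k\le1$, and $Y=\xi/\sqrt N$. The matrix $M=J/a=Y^{\mathsf T}BY$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, so that $\lambda_{\max}=a\lambda_1$. At temperature $T=a/b$, define

$$Z(b)=2^{-N}\sum_se^{b\,s^{\mathsf T}Ms/2},\qquad F_0(b)=-\frac{\ln\det(1-bB)}{2N},\qquad R(b)=2F_0'(b).\tag{3}$$

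Here $F_0$ is the paramagnetic value of $N^{-1}\ln Z$, for $b<1$. The self-couplings only multiply $Z$ by $e^{b\operatorname{Tr}M/2}$ and do not change the Gibbs average $\langle\cdot\rangle$. Since $b^2R'(b)$ is increasing, $1/b+R(b)$ has at most one critical point $b_g\in(0,1)$, a minimum. The predictions of Ref. [4] read

$$b_g^2R'(b_g)=1,\qquad T_g=a/b_g,\qquad\lambda_{\max}\simeq aE_+,\qquad E_+=1/b_g+R(b_g).\tag{4}$$

Below, $C$ denotes constants independent of $N$, and $o_P,O_P$ refer to probability. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. The symbols $\chi,\chi',\chi_0$ denote independent standard Gaussian vectors or variables.

**The kernel at large $d$.** Put $\vartheta=2\pi dx$ with $|x|\le1/2$. Then $|\Lambda|\le Cd/|\vartheta|$, and $\Lambda/2d\to\gamma\sin\vartheta/\vartheta$ in $C^2$ on compact sets. Hence

$$\|B\|\le C,\qquad|B_{\mu\mu}|+|Be_\mu|^2\le C/d,\qquad\operatorname{Tr}|B|\le CN\,\frac{\ln d}{d}.\tag{5}$$

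For $\gamma>0$, the ratio $\Lambda/a$ has one highest peak, with profile $1-\vartheta^2/6$. For $\gamma<0$ it has two, with profiles $1-(\vartheta\mp\vartheta_*)^2/2$, where $\tan\vartheta_*=\vartheta_*\approx4.493$. We set

$$\delta=\tfrac12(3\alpha^2/d^2)^{1/3}\ \ (\gamma>0),\qquad\delta=\tfrac12(4\alpha^2/d^2)^{1/3}\ \ (\gamma<0),\qquad n=N\delta^2.\tag{6}$$

For $z>1$ let $A=B(z-B)^{-1}$. In the long regime $n\to\infty$, so the grid spacing $2\pi d/P$ is much smaller than $\sqrt\delta$. Sums over the peaks then become integrals, such as $\frac{\alpha}{2\pi d}\int d\vartheta/(\delta\zeta+\vartheta^2/6)$. The other modes contribute $O(\ln d/d)=o(\delta)$. For $z=1+\delta\zeta$, locally uniformly in $\zeta>0$, this gives

$$\frac{\operatorname{Tr}A}N,\ \frac{\operatorname{Tr}|A|}N=\delta\Big(\frac2{\sqrt\zeta}+o(1)\Big),\qquad\|A\|\le\frac1{\delta\zeta}.\tag{7}$$

Thus $R(1-\delta x)=\delta(2/\sqrt x+o(1))$. With $F_*=F_0(1-\delta)$ and $t<0$, we obtain

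$$b_g=1-\delta+o(\delta),\quad E_+=1+3\delta+o(\delta),\quad F_0(1+\delta t)=F_*+\delta^2\big(2-2\sqrt{-t}+o(1)\big).\tag{8}$$

**Resolvent identities.** Write $A=S\Sigma S$, with $S=|A|^{1/2}$ and $\Sigma$ a matrix of signs in the eigenbasis of $B$. Put $\Delta=YY^{\mathsf T}-1$ and $K=S\Delta S$. From $z-BYY^{\mathsf T}=(z-B)(1-A\Delta)$ we get

$$\det(1-M/z)=\det(1-B/z)\det(1-\Sigma K),\tag{9}$$

$$M(z-M)^{-1}=Y^{\mathsf T}QY,\qquad Q=(z-BYY^{\mathsf T})^{-1}B=S(\Sigma-K)^{-1}S.\tag{10}$$

Since $\|K\|$ decreases with $z$, Eq. (9) shows that $\|K\|<1$ implies $\lambda_1<z$.

We use the following covariance bound [17]. For independent standardized sub-Gaussian entries, a deterministic $V\ge0$ and $w\ge1$, with probability at least $1-2e^{-w}$,

$$\|V^{1/2}\Delta V^{1/2}\|\le C\big(\sqrt{\|V\|r}+r\big),\qquad r=(\operatorname{Tr}V+w\|V\|)/N.\tag{11}$$

In particular, $\|Y\|$ has sub-Gaussian tails, and $\|Y\|\le C$ with probability at least $1-2e^{-N}$.

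## III. Eigen-spectrum of the coupling matrix

**Theorem 1.** *Let $d\to\infty$, $d/N\to0$ and $c'=c-\gamma$. The eigenvalue distribution of $J$ converges in probability to a law $\rho$. Its Stieltjes transform $g(z)=\int\rho(d\lambda)/(z-\lambda)$ satisfies, for $\operatorname{Im}z>0$,*

$$zg=1-\alpha+\frac{\alpha}{1-c'g}\Big[1-\frac2\pi\arctan\frac{i|\gamma|g}{1-c'g}\Big].\tag{12}$$

*As $|\lambda|\to\infty$, its density behaves as $2\alpha|\gamma|/(\pi\lambda)^2$.*

### A. Binary and Gaussian patterns

We use a form of Lindeberg's principle [18]. Let $\xi(\tau)=\sqrt\tau\,\xi+\sqrt{1-\tau}\,\xi^{\rm G}$, where $\xi^{\rm G}$ is an independent standard Gaussian matrix.

**Lemma 1.** *Let $\Phi$ be a smooth vector-valued function of the patterns. Suppose that $|\partial_{\mu i}^j\Phi|\le\Xi_{\mu i}^j$ for $1\le j\le4$, at every matrix obtained by shifting the entry $(\mu,i)$ of $\xi(\tau)$ by at most $2$. If $\psi$ has bounded derivatives of orders one to four, then*

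$$\Big|\frac d{d\tau}\mathbb E\,\psi(\Phi(\xi(\tau)))\Big|\le C_\psi\sum_{\mu,i}\mathbb E\,\Xi_{\mu i}^4.$$

*Proof.* Regard $\partial_{\mu i}(\psi\circ\Phi)$ as a function $h$ of the binary entry $\xi_i^\mu$. After Gaussian integration by parts, this entry contributes $\mathbb E[\xi_i^\mu h-h']/(2\sqrt\tau)$. The trapezoid rule bounds the average over $\xi_i^\mu$ in the numerator by $\frac13\sup_{[-1,1]}|h'''|\le C_\psi\tau^{3/2}\Xi_{\mu i}^4$. ∎

### B. Bulk density

Take $k$ uniform in $\{0,\dots,2P-1\}$. The $(j,j')$ Fourier coefficient of the pair of angles $((2d+1)\pi k/P,\pi k/P)$ vanishes unless $j(2d+1)+j'\equiv0$ modulo $2P$. For fixed $(j,j')\neq(0,0)$, this congruence fails for large $N$. By Eq. (2), the eigenvalue distribution of $X$ therefore tends to the law of $\Lambda_\infty=c'+|\gamma|\sin\Theta/\sin\Theta'$, with independent uniform angles.

For Gaussian patterns we may take $X$ diagonal. The theorem of Ref. [5] requires only weak convergence of its eigenvalue distribution to a probability law, and gives $zg=1-\alpha+\alpha\,\mathbb E(1-g\Lambda_\infty)^{-1}$. For $\omega>0$,

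$$\mathbb E\frac1{1+i\omega\sin\Theta/\sin\Theta'}=\frac2\pi\int_0^{\pi/2}\frac{\sin\varphi\,d\varphi}{\sqrt{\sin^2\varphi+\omega^2}}=1-\frac2\pi\arctan\omega.$$

Analytic continuation to $\operatorname{Re}\omega>0$ yields Eq. (12).

For binary patterns, set to zero the eigenvalues of $X$ that exceed $L$ in modulus. The rank of this change, divided by $N$, vanishes as $N\to\infty$ and then $L\to\infty$. For the truncated kernel, Lemma 1 applies to $N^{-1}\operatorname{Tr}(z-J)^{-1}$ with $\Xi=C(1+\|Y\|)N^{-3/4}$. The limit is thus the same.

The right side of Eq. (12) is analytic at $g=0$. By the implicit function theorem, $g$ is a convergent series $z^{-1}+\alpha(c'-2i|\gamma|/\pi)z^{-2}+\cdots$ for large $z$ in the upper half-plane. Its imaginary part gives the tails, which completes the proof of Theorem 1.

### C. Resolvent near the upper edge

We now work in the long regime, with $z=1+\delta\zeta$, $G=(z-M)^{-1}$ and $g=N^{-1}\operatorname{Tr}G$. Equations (7) and (11), with $w=n$, give $\|K\|\le C\zeta^{-3/4}$ for large $\zeta$. So for $\zeta\ge\zeta_0$, the event $\Omega=\{\|K\|\le\frac12,\ \|Y\|\le C\}$ has probability tending to one, for binary and Gaussian patterns alike.

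On $\Omega$, Eq. (10) gives $|Q_{kk}|\le2|A_{kk}|$ in the eigenbasis of $B$, as well as $\|G\|\le C/\delta$ and $\|G\|_2^2\le CN$. It also shows that $h=(zg-1)/\delta$ satisfies $|h|\le C/\sqrt\zeta\le1$ if $\zeta_0$ is large. Consequently $g=1-\delta(\zeta-h)+O(\delta^2)$ and $1-\ell_kg\ge\delta$.

Let the patterns be Gaussian, so that the rows $y_k$ of $Y$ in this basis are independent. Let $G_k$ be the resolvent with row $k$ removed, and put $q_k=y_k^{\mathsf T}G_ky_k$. The Sherman–Morrison formula gives

$$zg-1=\frac1N\sum_k\frac{\ell_kq_k}{1-\ell_kq_k},\qquad\frac{\ell_k}{1-\ell_kq_k}=zQ_{kk}.$$

It follows that

$$zg-1-gR(g)=\frac1N\sum_k\frac{zQ_{kk}\,(q_k-g)}{1-\ell_kg}.\tag{13}$$

The analogue of $\Omega$ without row $k$ contains $\Omega$ and is independent of $y_k$. On it, the conditional variance of $q_k$ is $2\|G_k\|_2^2/N^2\le C/N$. On $\Omega$, interlacing gives $|\operatorname{Tr}G_k-\operatorname{Tr}G|\le C/\delta$. Hence $\mathbb E[|q_k-g|;\Omega]\le CN^{-1/2}$.

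By Eq. (7), the right side of Eq. (13) is then $O_P(N^{-1/2})=o_P(\delta)$. We conclude that $h=2(\zeta-h)^{-1/2}+o_P(1)$, that is,

$$g(z)=1-\delta x+o_P(\delta),\qquad\text{where }\ \zeta=x+2/\sqrt x,\quad x>1.\tag{14}$$

## IV. Maximum eigenvalue

The very long regime is described by a random operator on $\ell^2(\mathbb Z)$. Let $\mathsf W$ be an infinite symmetric matrix with independent centered Gaussian entries, of variance $1$ off the diagonal and $2$ on it. Define

$$\mathsf L=\mathsf W-\operatorname{diag}(\kappa k^2)_{k\in\mathbb Z},\qquad\kappa=\frac{2\pi^2\theta^2}{3\alpha^2}.$$

To give this a meaning, put $\mathsf D=\operatorname{diag}(\zeta+\kappa k^2)$ and $\mathsf K=\mathsf D^{-1/2}\mathsf W\mathsf D^{-1/2}$. The norm $\|\mathsf K\|_2$ decreases in $\zeta$, and $\mathbb E\|\mathsf K\|_2^2\le2(\operatorname{Tr}\mathsf D^{-1})^2\to0$ as $\zeta\to\infty$. So $\mathsf L$ is almost surely defined as a sum of quadratic forms. For large $\zeta$ it has the trace-class resolvent

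$$(\zeta-\mathsf L)^{-1}=\mathsf D^{-1/2}(1-\mathsf K)^{-1}\mathsf D^{-1/2}.\tag{15}$$

Let $\nu_1$ be its largest eigenvalue. For $\theta=\infty$ only the site $k=0$ is kept, and $\nu_1=\mathsf W_{00}\sim\mathcal N(0,2)$.

**Theorem 2.** *(a) In the long regime, $\lambda_{\max}=a\,[1+3\delta+o_P(\delta)]$.*

*(b) In the very long regime with $\gamma>0$, $\sqrt N(\lambda_{\max}/a-1)$ converges in law to $\nu_1$.*

### A. Ground-state bound

Take Gaussian patterns and diagonal $B$. Let $p_+$ and $p_-$ collect the components of a vector $p$ with $\ell_k>0$ and $\ell_k<0$. Then

$$\lambda_1=\max_{|u|=1,\;p_+}\ \min_{p_-}\Big[2N^{-1/2}p^{\mathsf T}\xi u-\sum_kp_k^2/\ell_k\Big].$$

Compare the processes $p^{\mathsf T}\xi u+|p|\chi_0$ and $p\cdot\chi'+|p|\,\chi\cdot u$. Their covariances differ by $(1-u\cdot u')(|p||p'|-p\cdot p')$, which is nonnegative and vanishes for $u=u'$. Under these conditions, Gordon's inequality [19] states that the max-min of the first process, with any deterministic shift, is stochastically smaller than that of the second.

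We condition on $\chi_0\ge0$ and use $2|p||\chi|/\sqrt N\le b|p|^2+|\chi|^2/(Nb)$. Optimizing over $p$ then gives, for $0<b<1$,

$$\mathbb P(\lambda_1>y)\le2\,\mathbb P\Big(\frac{|\chi|^2}{Nb}+\frac1N\sum_k\frac{\ell_k\chi_k'^2}{1-b\ell_k}>y\Big).$$

At $b=b_g$, the variable on the right has mean $E_+$ and variance $4/(Nb_g^2)$. Therefore, for both fixed and long $d$,

$$\lambda_1\le E_++O_P(N^{-1/2}).\tag{16}$$

### B. Branch point of the resolvent

In the long regime, consider the functions $\zeta\mapsto[g(1+\delta\zeta)-1]/\delta$. They map the upper half-plane into the lower one. By Eqs. (8) and (16), they are analytic off $(-\infty,3+o_P(1)]$. They therefore form a normal family, and Vitali's theorem extends Eq. (14), with its derivative, locally uniformly to all $\zeta\notin(-\infty,3]$.

Their representing measures, which give mass $1/n$ to each point $(\lambda_j-1)/\delta$, then converge vaguely. The limit $x(\zeta)$ has a square-root branch point at $\zeta=3$, so the limiting measure charges every neighborhood of $3$. The number of rescaled eigenvalues in any such neighborhood thus diverges. This proves Theorem 2(a) for Gaussian patterns.

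### C. Return to binary patterns

Shift the entry $(\mu,i)$ by $\sqrt N\omega$, and put $v=Y^{\mathsf T}Be_\mu$. This adds $\omega(e_iv^{\mathsf T}+ve_i^{\mathsf T})+\omega^2B_{\mu\mu}e_ie_i^{\mathsf T}$ to $M$. It multiplies $\det(z-M)$ by

$$1-2\omega G_{iv}+\omega^2\big(G_{iv}^2-G_{ii}G_{vv}-B_{\mu\mu}G_{ii}\big),$$

where $G_{iv}=e_i^{\mathsf T}Gv$ and $G_{vv}=v^{\mathsf T}Gv$.

The variable $\Upsilon=1+\|Y\|+\sqrt d\,|BYe_i|$ has bounded moments. By Eq. (5), $|v|\le C\Upsilon/\sqrt d$ and $|Me_i|\le\Upsilon^2/\sqrt d$. Take bounded complex $\zeta$ and put $\eta=|\operatorname{Im}\zeta|$. From $zG=1+MG$, $\|G\|\le1/(\delta\eta)$ and $1/(d\delta)\le C\sqrt\delta$, we find

$$|G_{vv}|\le C\Upsilon^2\sqrt\delta/\eta,\qquad|G_{iv}|\le C\Upsilon^3\sqrt\delta/\eta,\qquad|G_{ii}|\le C\Upsilon^4/\eta.$$

Hence $|\partial_{\mu i}^j\ln\det(z-M)|\le(C\Upsilon^3\delta^{1/4}N^{-1/2}/\eta)^j$ for $1\le j\le4$. A derivative in $\zeta$ costs one more factor $1/\eta$, by Cauchy's estimate.

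For smooth compactly supported $\varphi$, the Helffer–Sjöstrand formula writes $\Phi=\sum_j\varphi((\lambda_j-1)/\delta)$ as an integral of $\partial_\zeta\ln\det(z-M)$. The weight has compact support and can be chosen $O(\eta^5)$. Lemma 1 thus applies with $\Xi=C\Upsilon^3\delta^{1/4}N^{-1/2}$, and its total error is $O(\delta)$.

First choose $\varphi\ge0$ supported in $(3,\infty)$ and equal to one on $[3+\epsilon,\zeta_0]$. Then $\Phi\to0$ in probability for Gaussian patterns, and hence for binary ones. Together with the event $\Omega$, this excludes eigenvalues above $1+(3+\epsilon)\delta$. A narrow bump around $3$ gives the matching lower bound. Theorem 2(a) follows.

### D. Very long Hebbian length

Let $z=1+\zeta/\sqrt N$, and allow either pattern law. We use the real eigenvectors of $B$ with entries $P^{-1/2}(\cos+\sin)(2\pi k\mu/P)$, for $-P/2<k\le P/2$.

The peak profile gives $\sqrt N(1-\ell_k)\to\kappa k^2$ and $1-\ell_k\ge\min\{1,(kd/P)^2\}/C$. The modes $|k|>P/d$ contribute at most $CN^{-1/2}\operatorname{Tr}|B|\to0$ to the trace of $N^{-1/2}|A|$. Hence $N^{-1/2}A\to\mathsf D^{-1}$ in trace norm.

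The entries $\sqrt N\Delta_{jk}$ are normalized sums of $N$ independent terms, with variance at most $2$. The eigenvectors have entries $O(P^{-1/2})$, so the fourth cumulant of the patterns alters the covariances only by $O(1/P)$. By the central limit theorem, these entries converge jointly to those of $\mathsf W$. The variance bound controls the tails, so $K\to\mathsf K$ in law in the Hilbert–Schmidt norm.

Pass to an almost surely convergent coupling and work on the event $\|\mathsf K\|<\frac12$. Its probability tends to one as $\zeta\to\infty$. By Eq. (10), the nonzero numbers among

$$r_j=N^{-1/2}\lambda_j/(z-\lambda_j)$$

are the nonzero eigenvalues of $V(\Sigma-K)^{-1}V$, where $V\ge0$ and $V^2=N^{-1/2}(|A|+K)$.

The operator $V^2$ converges to $\mathsf D^{-1}$ in norm. Its trace also converges, because $\mathbb E(\operatorname{Tr}K)^2\le2\operatorname{Tr}A^2/N\le C$. Positivity then gives convergence in trace norm, so $V\to\mathsf D^{-1/2}$ in Hilbert–Schmidt norm. Since $\Sigma\to1$ strongly,

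$$V(\Sigma-K)^{-1}V\to(\zeta-\mathsf L)^{-1}\quad\text{in trace norm}.\tag{17}$$

In particular $r_1\to1/(\zeta-\nu_1)$, which proves Theorem 2(b).

## V. Relationship between the maximum eigenvalue and phase transition

Define the two scaling functions

$$f(t)=\begin{cases}2-2\sqrt{-t},&t\le-1,\\ (t+1)+\frac14(t+1)^2,&t\ge-1,\end{cases}\qquad\mathcal Z(t)=\mathbb E_\phi\exp\Big(\frac{t+\zeta}2|\phi|^2-\frac14|\phi|^4\Big).\tag{18}$$

Here $\phi$ is centered Gaussian with covariance $(\zeta-\mathsf L)^{-1}$, for any $\zeta>\nu_1$. The ratio $\mathcal Z(t)/\mathcal Z(0)$ does not depend on $\zeta$.

**Theorem 3.** *(a) In the long regime, for every real $t$,*

$$\ln Z(1+\delta t)=NF_*+n\,[f(t)+o_P(1)].$$

*(b) In the very long regime with $\gamma>0$, $Z(1+t/\sqrt N)/Z(1)$ converges in law to $\mathcal Z(t)/\mathcal Z(0)$. The convergence is joint in finitely many $t$ and with Theorem 2(b).*

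*(c) Fix $d\ge1$, $c\ge0$ and $\gamma>0$, and let $F_0,b_g$ denote their limits. Then $N^{-1}\mathbb E\ln Z(b)\to F_0(b)$ for $0<b\le b_g$, whereas $\limsup N^{-1}\mathbb E\ln Z(b)<F_0(b)$ for $b_g<b<1$.*

The patterns are Gaussian in the next two subsections.

### A. Spherical spins

Let $Z_s(b)$ be the average of $e^{Nb\,u^{\mathsf T}Mu/2}$ over unit vectors $u$. For $z>\lambda_1$, put

$$\Psi(b,z)=\tfrac12\big[bz-1-\ln(bz)\big]+\mathcal L,\qquad\mathcal L=-\frac{\ln\det(1-M/z)}{2N}.$$

Let $p$ be the density of $U=\sum_j\chi_j^2/[Nb(z-\lambda_j)]$, which is the squared length of a Gaussian vector with covariance $[Nb(z-M)]^{-1}$. Polar coordinates and Stirling's formula give the usual spherical-model representation [20],

$$Z_s(b)=(1+O(1/N))\,e^{N\Psi(b,z)}\sqrt{4\pi/N}\;p(1).\tag{19}$$

If $b(z-\lambda_N)\le C$, the characteristic function of $U$ is bounded by $(1+\omega^2/CN^2)^{-N/4}$. Then $p\le C\sqrt N$, and

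$$Z_s(b)\le Ce^{N\Psi(b,z)}.\tag{20}$$

**Long regime.** Take $b=1+\delta t$ and $z=1+\delta\zeta$ with $\zeta>3$. We have $d\mathcal L/d\zeta=-\delta^2h/2z$ and $h\to2/\sqrt x$. So $\mathcal L+\delta^2(2\sqrt x+1/x)$ is independent of $\zeta$ up to $o_P(\delta^2)$.

To identify this constant, take $\zeta$ large. On $\Omega$, Eq. (9) gives

$$2N|\mathcal L-F_0(1/z)|\le|\operatorname{Tr}\Sigma K|+\|K\|_2^2.$$

The mean of the right side is at most $C+2(\operatorname{Tr}|A|)^2/N\le C+Cn/\zeta$. Letting $\zeta\to\infty$ after $N\to\infty$, and using Eq. (8), we find that the constant is $F_*+2\delta^2$. Therefore

$$\Psi=F_*+\delta^2[f(t,x)+o_P(1)],\qquad f(t,x)=2-\sqrt x+\frac t{\sqrt x}+\frac{(t+x)^2}4.$$

As $x\downarrow\max(1,-t)$, we have $f(t,x)\to f(t)$ and $(t+x)(\zeta-3)\to0$.

For a lower bound on $Z_s$, take $x>\max(1,-t)$. Given $M$, the variable $U$ has mean $g/b=1-\delta(t+x+o_P(1))$ and variance $-2g'/(Nb^2)=O_P(1/N)$. Its first term is $w\chi_1^2$, with $w=(1+o_P(1))/[N\delta(\zeta-3)]=o_P(\delta)$.

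With probability at least $\frac12$, the other terms therefore sum to $1-y$ with $0<y\le y_0=2\delta(t+x)$. This gives

$$p(1)\ge\tfrac12(2\pi wy_0)^{-1/2}e^{-y_0/2w}\ge\sqrt N\,e^{-2n(t+x)(\zeta-3)}.$$

For each $\epsilon>0$ we can thus choose $\zeta$, bounded as $\epsilon\to0$, such that with probability tending to one

$$e^{N\Psi-\epsilon n}\le Z_s\le Ce^{N\Psi},\qquad|N\Psi-NF_*-nf(t)|\le\epsilon n.\tag{21}$$

**Very long regime.** Take $b=1+t/\sqrt N$ and $z=1+\zeta/\sqrt N$, in the coupling of Sec. IV D. Then

$$\sqrt N(bzU-1)=N^{-1/2}\sum_j(\chi_j^2-1)+\sum_jr_j\chi_j^2.$$

By Eq. (17), its characteristic function tends to that of $\sqrt2\chi_0+|\phi|^2$. It is dominated by $(1+\omega^2/C)^{-1}$, because $1+\sqrt Nr_j\ge1/C$. The densities therefore converge uniformly. Evaluating them at $\sqrt N(bz-1)\to t+\zeta$ in Eq. (19) gives

$$Z_s(b)=(1+o(1))\,e^{N\mathcal L}\mathcal Z(t),\qquad e^{N\Psi}/Z_s=O_P(1).\tag{22}$$

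### B. From spherical to Ising spins

Given its spectrum, $M$ has Haar-distributed eigenvectors. Write $\mathbb E_O$ for their average. Then $\mathbb E_OZ=Z_s$ and $\mathbb E_OZ^2=\sum_q\pi_N(q)\Gamma(q)$. Here $\pi_N(q)\le CN^{-1/2}e^{-Nq^2/2}$ is the law of the overlap $q=s\cdot s'/N$ of two uniform configurations, and

$$\Gamma(q)=\mathbb E_{e,e'}\exp\Big(\frac{Nb}2\big[(1+q)\,e^{\mathsf T}Me+(1-q)\,e'^{\mathsf T}Me'\big]\Big)$$

for a uniform orthonormal pair $e,e'$. The function $\Gamma$ is even and convex.

Let $\sigma=\delta$ in the long regime and $\sigma=N^{-1/2}$ in the very long one. With probability tending to one, $\|M\|\le C$ and $|\operatorname{Tr}M|\le CN\sigma$, by Eq. (5). On these events, with $\Psi=\Psi(b,z)$,

$$\Gamma(q)\le Ce^{2N\Psi}(1-q^2)^{-N/2}\quad(|q|\le\tfrac12),\qquad\Gamma(q)\le Ce^{2N\Psi+Nq^2/4+CN\sigma|q|}\quad(|q|\le1).\tag{23}$$

To see this, let $M_e$ be the compression of $M$ to $e^\perp$. Then $\det(z-M_e)=\det(z-M)\,e^{\mathsf T}Ge\ge\det(z-M)/C$, so Eq. (20) also bounds the integral over $e'$. Applying it at $b(1\pm q)$, with the same $z$, gives the first estimate.

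For the second, take $q\ge0$. Jensen's inequality bounds the $e'$ integral by $(Ce^{N\Psi})^{1-q}$. Also $\Psi\ge-C\sigma$, since $Z_s\ge e^{b\operatorname{Tr}M/2}$. Finally,

$$\Psi(b+bq,z)-\Psi=\tfrac12[bzq-\ln(1+q)]\le q^2/4+C\sigma q.$$

**Very long regime.** By Eqs. (22) and (23), the overlaps $|q|>L/\sqrt N$ contribute a vanishing fraction of $Z_s^2$ as $L\to\infty$.

For the others, let $p_0$ be the density of the inner product of two uniform unit vectors, so that $\int p_0\Gamma=Z_s^2$. Stirling's formula gives $\pi_N(q)=(1+o(1))\frac2Np_0(q')$ whenever $|q'-q|\le1/N$. By convexity, $\Gamma(q)$ is at most its mean over that interval. Hence $\mathbb E_OZ^2\le(1+o_P(1))Z_s^2$, and $Z/Z_s\to1$ in probability. With Eq. (22), this proves Theorem 3(b) for Gaussian patterns.

**Long regime.** The upper bound on $\ln Z$ follows from Markov's inequality and Eq. (21). For the lower bound, put $q_0=C_1\delta$, with $C_1$ large and independent of $\epsilon$. Equation (23) gives

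$$\sum_q\pi_N\Gamma\le C\sqrt n\,e^{2N\Psi+Nq_0^4}=e^{2N\Psi+o(n)},\qquad\sum_{|q|>q_0}q^2\pi_N\Gamma\le\delta^2e^{2N\Psi-n}.$$

By the first bound and the Paley–Zygmund inequality, $Z\ge Z_s/2$ has conditional probability at least $\frac14e^{-3\epsilon n}$. By the second, $Z^2\langle q^2\mathbf 1_{|q|>q_0}\rangle>\delta^2Z_s^2$ has conditional probability at most $e^{-(1-2\epsilon)n}$. For small $\epsilon$, there is thus a set $\mathcal A$ of pattern matrices, of Gaussian measure at least $e^{-4\epsilon n}$, on which

$$\ln Z\ge NF_*+nf(t)-3\epsilon n,\qquad\langle q^2\rangle\le C\delta^2,\qquad\|Y\|\le C.$$

Gaussian concentration states that $\mathbb P(\mathcal A)\,\mathbb P(\operatorname{dist}(\xi,\mathcal A)>r)\le e^{-r^2/4}$. With probability tending to one, we can therefore write $\xi=\xi'+v$ with $\xi'\in\mathcal A$ and $\|v\|_2\le5\sqrt{\epsilon n}$.

The exponent $H=b\,s^{\mathsf T}Ms/2$ is quadratic in $\xi$, with bounded Hessian and gradient $(b/N)B\xi ss^{\mathsf T}$. Since $\|\langle ss^{\mathsf T}\rangle\|_2^2=N^2\langle q^2\rangle$, we have $\|\langle\nabla H\rangle\|_2\le C\sqrt n$ on $\mathcal A$. Jensen's inequality gives

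$$\ln Z(\xi)\ge\ln Z(\xi')-C\sqrt n\,\|v\|_2-C\|v\|_2^2\ge\ln Z(\xi')-C\sqrt\epsilon\,n.$$

Letting $\epsilon\to0$ proves Theorem 3(a) for Gaussian patterns.

### C. Return to binary patterns

Let $m=\xi s/N$, so that $|m|\le\|Y\|$. Then $\partial_{\mu i}H=bs_i(Bm)_\mu$ and $\partial_{\mu i}^2H=bB_{\mu\mu}/N$. Shifting one entry by at most $2$ changes the Gibbs weights by at most a factor $Ce^{C\|Y\|}$. Derivatives of $\ln Z$ are sums of joint cumulants of $\partial H$ and $\partial^2H$. By Hölder's inequality, Lemma 1 therefore applies to $\ln Z$ with

$$\sum_{\mu,i}\Xi_{\mu i}^4\le Ce^{C\|Y\|}\Big[N\sum_\mu\langle(Bm)_\mu^4\rangle+B_{11}^2\Big].\tag{24}$$

By Eq. (5), $(Bm)_\mu^2\le C\|Y\|^2/d$. It remains to bound $\langle|Bm|^2\rangle$ along the interpolation.

Put $\varepsilon=d^{-2/5}$. In both regimes $|b-1|\le\varepsilon$. Let $M'=Y^{\mathsf T}(bB_++\varepsilon B^2)Y$, where $B_+$ is the positive part of $B$. Equation (11), with $w=N\varepsilon^2$, shows that outside an event of probability $Ce^{-N^{1/5}/C}$,

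$$\|M'\|\le1+C\varepsilon,\qquad\operatorname{Tr}M'+|\operatorname{Tr}M|\le CN\ln d/d.$$

For $0<\omega\le\frac12$ and all real $y$, one has $\ln\cosh y\le(1-\omega)y^2/2+C\omega^2$. Choose $\omega=C'\varepsilon$ so that $(1-\omega)\|M'\|\le1-\varepsilon$. Gaussian linearization then gives

$$2^{-N}\sum_se^{s^{\mathsf T}M's/2}\le e^{CN\omega^2}\det(1-(1-\omega)M')^{-1/2}\le e^{CN\varepsilon^2},$$

where we used $(\ln d)^2/d\le C\varepsilon^2$.

The left side is at least $Z\langle e^{N\varepsilon|Bm|^2/2}\rangle$, and $\ln Z\ge b\operatorname{Tr}M/2\ge-CN\varepsilon^2$. Jensen's inequality now yields $\langle|Bm|^2\rangle\le C\varepsilon$. The mean of Eq. (24) is therefore $O(Nd^{-7/5})+o(1)$.

In the long regime, we apply Lemma 1 to $(\ln Z-NF_*)/n$, with $\Xi$ replaced by $n^{-1/4}\Xi$. The error is $O(d^{-1/15})+o(1)$, which proves Theorem 3(a).

In the very long regime, the error for $\ln Z$ itself is $O(N^{-1/20})+o(1)$. Finitely many entries $\sqrt N\Delta_{jk}$ may be added to $\Phi$ at a cost $O(1/N)$, since their first and second derivatives are of order $N^{-1}$ and $N^{-3/2}$. Both the partition function ratios and the rescaled eigenvalue thus converge jointly with these entries, to functions of the same $\mathsf W$. This proves Theorem 3(b).

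### D. Fixed Hebbian length

Here $B$ has nonnegative entries and unit row sums. We have $b_g<1$, because $R'(b)$ diverges as $b\uparrow1$.

First take Gaussian patterns. The limiting Stieltjes transform inverts $1/b+R(b)$ on $(0,b_g)$, so the upper edge is $E_+$. Equation (16) then gives $\lambda_1\to E_+$. By the rank-one spherical integral theorem [21], $N^{-1}\ln Z_s\to F_s$, where

$$F_s=F_0\ \text{ on }[0,b_g],\qquad F_s'(b)=\tfrac12(E_+-1/b)\ \text{ for }b\ge b_g.$$

For $b_g<b<1$ we have $F_s<F_0$, so Markov's inequality gives the strict inequality in Theorem 3(c).

Since $\operatorname{Tr}B^j\ge0$ for every $j$, the function $R'$ is increasing. Hence $F_s''\le1/(2b_g^2)$ everywhere. By interlacing, the same spherical asymptotics bound the integral over $e'$. For $b\le b_g$, uniformly in $q$, this gives

$$N^{-1}\ln\Gamma(q)\le F_s(b+bq)+F_s(b-bq)+o_P(1)\le2F_s(b)+q^2/2+o_P(1).$$

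Thus $\mathbb E_OZ^2\le e^{o_P(N)}Z_s^2$. The concentration argument of Sec. V B, with $\delta=1$, gives $N^{-1}\ln Z\to F_0$. Both conclusions hold in mean, because $|\ln Z|\le N\|Y\|^2$.

To pass to binary patterns, let $y=\sqrt N\,m$ at a fixed $s$. Along the interpolation, its entries are independent and satisfy $\mathbb Ee^{\omega y_\mu}\le e^{\omega^2/2}$. For any symmetric $V<1$ with nonnegative diagonal,

$$\mathbb Ee^{y^{\mathsf T}Vy/2}\le\det(1-V)^{-1/2}.\tag{25}$$

Indeed, as a function of one entry, the integrand is a positive mixture of exponentials $e^{\omega y_\mu}$. Replacing the entries by Gaussians one at a time can therefore only increase its mean. In particular, with the finite-$N$ function $F_0$, the deficit $D(\tau)=F_0(b)-N^{-1}\mathbb E\ln Z$ is nonnegative.

Put $\mathcal V=\sum_\mu(y_\mu^2-L)_+$ and $\epsilon=(1-b)/4$. Then

$$e^{\epsilon\mathcal V}\le\sum_{I\subseteq\{1,\dots,P\}}\exp\Big(\epsilon\sum_{\mu\in I}y_\mu^2-\epsilon L|I|\Big).$$

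Adding $2\epsilon$ to the diagonal of $bB$ on $I$ multiplies the right side of Eq. (25) by at most $2^{|I|/2}$. So $\mathbb E[Z\langle e^{\epsilon\mathcal V}\rangle]\le e^{NF_0}(1+\sqrt2e^{-\epsilon L})^P$. Jensen's inequality gives $\epsilon\,\mathbb E\langle\mathcal V\rangle\le ND+2Pe^{-\epsilon L}$.

Moreover, $\sum_\mu(Bm)_\mu^4\le\sum_\mu m_\mu^4\le\|Y\|^2(L+\mathcal V)/N$. Lemma 1 and Eq. (24), with $L=\sqrt N$, now yield $|D'|\le CD+o(1)$, uniformly in $\tau$. By Grönwall's inequality, $D(1)\le CD(0)+o(1)$ and $D(0)\le CD(1)+o(1)$. This proves Theorem 3(c).

## VI. Results

For $\gamma>0$ and $1\ll d\ll N^{3/4}$, Eq. (8) and Theorem 2 give

$$T_g=2\gamma d+\gamma(3\alpha^2d)^{1/3}+o(d^{1/3}),\qquad\lambda_{\max}=2\gamma d+3\gamma(3\alpha^2d)^{1/3}+o_P(d^{1/3}).$$

For $\gamma<0$, the leading term is $a\simeq0.434|\gamma|d$. This quantifies the suppression by unlearning seen numerically in Ref. [4]. For both signs, $\lambda_{\max}-a\simeq3(T_g-a)$. The bulk of the spectrum stays of order one, and its inverse-square tails account for the broadening with $d$ reported there.

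Theorem 3(a) shows that $T_g$ is a true transition point. By Eq. (8), the paramagnetic formula holds to precision $o(n)$ for $t\le-1$ and fails for $-1<t<0$. The limiting specific heat $f''$ equals $\frac12|t|^{-3/2}$ above the transition and $\frac12$ below it, so the transition is of third order. By convexity, the energy per neuron below $T_g$, within the window, is $-\frac12(\lambda_{\max}-T)+o_P(d^{1/3})$. The maximal eigenvalue thus determines the thermodynamics on the ordered side as well.

The restriction $d\ll N^{3/4}$ cannot be relaxed. The variable $\nu_1$ is finite and at least $\mathsf W_{00}$, so it is not constant. In the very long regime, $\lambda_{\max}$ therefore fluctuates on the scale $d/\sqrt N$, which is at least of order $d^{1/3}$. The rescaled free energy $\ln\mathcal Z(t)$ is then analytic, so the transition is rounded. The exponent has a simple interpretation: the modes within $\delta$ of the top vary over $d/\sqrt\delta\sim d^{4/3}$ patterns, and this length reaches $P$ when $d\sim N^{3/4}$.

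Finally, Theorem 3(c) needs a sign assumption. Take $d=1$, $\alpha<1$, $\gamma>0$ and $c=a-2\gamma$. At inverse temperature $\beta$, the paramagnetic entropy is

$$\ln2-\frac\alpha2\int_0^1\Big[\ln(1-\beta\Lambda)+\frac{\beta\Lambda}{1-\beta\Lambda}\Big]dx.$$

For $a=0$ it tends to $-\infty$ as $\beta\to\infty$. Fix a $\beta$ at which it is negative. For small $a>0$ it remains negative, while $\alpha\int_0^1[\beta\Lambda/(1-\beta\Lambda)]^2dx<1$, so that $1/\beta>T_g$. If the paramagnetic formula held near this $\beta$, convexity would force the Ising entropy to become negative. The formula therefore fails strictly above $T_g$. This is the entropy argument known from the random orthogonal model [22].

## VII. Concluding remarks

We have extended the spectral theory of the associative memory model to Hebbian lengths that grow with the network. Below $N^{3/4}$, the maximal eigenvalue is deterministic to order $d^{1/3}$ and controls an exactly solvable Ising transition. From $N^{3/4}$ on, both are described by the operator $\mathsf L$.

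We have not determined the finer fluctuations of $\lambda_{\max}$ in the long regime, which we expect to be Tracy–Widom, nor the overlap distribution below $T_g$. The very long regime with $\gamma<0$, and the true transition at fixed $d$ with anti-Hebbian terms, are also not treated here.
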